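\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Qsym}{\mathit{QSym}}
\newcommand{\PI}{\mathsf{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\shape}{\bm\lambda}

\title{A short proof that QSym over Sym has a stable basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the quasisymmetric Schur polynomials indexed by pure and inverting compositions form a basis for the quasisymmetric polynomials as a module over the symmetric polynomials. The proof works over the integers, treats the monomial and fundamental bases at the same time, and uses no Littlewood--Richardson rule. It also closes a gap in the argument of Lauve and Mason.
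\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The ring $\Qsym_n$ of quasisymmetric polynomials in $x_1,\dotsc,x_n$, introduced by Gessel \cite{Ges84}, is a module over its subring $\Sym_n$ of symmetric polynomials. F.~Bergeron and C.~Reutenauer conjectured that this module is free of rank $n!$, and they proposed a basis. Garsia and Wallach \cite{GW} established freeness and the rank over $\bQ$. The main theorem of Lauve and Mason \cite{LM} says that the proposed index set yields a basis of quasisymmetric Schur polynomials, and they derive the original conjecture from it. We prove both statements (Theorem \ref{thm: main} and Corollary \ref{cor: bases}) by reducing them to one proposition about words.

\subsection{Classical context}
The polynomial ring is itself free over $\Sym_n$, with a basis of descent monomials \cite{Gar,GS}. The straightening algorithms of Allen \cite{All} and of Adin, Brenti and Roichman \cite{ABR} show this directly. When a monomial is multiplied by an elementary symmetric polynomial $e_r$, the important terms are those in which its $r$ largest exponents are raised. This gives linear relations among the rearrangements of an exponent vector, and the relations suffice to eliminate everything but the descent monomials.

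We follow the same plan for $\Qsym_n$. Since zero exponents are now forgotten, one family of relations takes a different form, and our task is to see what that family eliminates.

\subsection{Quasisymmetric context}
Let $\PI_n$ be the set of pure and inverting compositions with at most $n$ parts (see Section \ref{sec: coinvariant}). Neither adjective depends on $n$, so $\PI_n\subseteq\PI_{n+1}$. This is the stability in the title. Write $M_\beta$ and $\cS_\beta$ for the monomial quasisymmetric and quasisymmetric Schur polynomials. The statements at issue are these:
\begin{enumerate}[label={\small(B\arabic*)}, ref={\small B\arabic*}]
\item\label{itm: M} $\{M_\beta:\beta\in\PI_n\}$ is a $\Sym_n$-basis of $\Qsym_n$;
\item\label{itm: S} $\{\cS_\beta:\beta\in\PI_n\}$ is a $\Sym_n$-basis of $\Qsym_n$.
\end{enumerate}
Bergeron and Reutenauer showed that $\PI_n$ has the right number of elements in each degree (see \cite[\S6]{GW}), so the whole difficulty is to prove that these sets generate. (A spanning result is attributed to them in \cite{LM}. We have not seen that unpublished work and do not use the result.)

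The only earlier argument for \eqref{itm: M} and \eqref{itm: S} known to us is that of \cite{LM}. It expands $s_\lambda\cS_\beta$ by the Littlewood--Richardson rule of \cite{HLMW2}, constructs a special tableau to locate a leading term, and shows by a bijection that the proposed leading terms are distinct. A second leading term computation then passes from \eqref{itm: S} to \eqref{itm: M}. We need none of these steps, and the only products we consider are the $e_rM_\alpha$. Some change of method is in fact necessary: already for $n=3$, no ordering of compositions gives the products $s_\lambda\cS_\beta$ distinct leading terms (Section \ref{sec: triangularity}).

Section \ref{sec: qsym} fixes notation and derives the relations. Section \ref{sec: coinvariant} defines and counts $\PI_n$. Section \ref{sec: main} contains the new ingredient, Proposition \ref{prop: key}, and the proof of the theorem. Section \ref{sec: corollaries} gives the consequences and the example just mentioned.

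\section{Quasisymmetric polynomials}\label{sec: qsym}

Coefficients are integers unless we say otherwise. A \emph{composition} is a word $\alpha=\alpha_1\dotsb\alpha_k$, possibly empty, whose letters are positive integers. It has \emph{length} $\ell(\alpha)=k$ and \emph{size} $|\alpha|=\sum\alpha_i$. Its \emph{shape} $\shape(\alpha)$ is its weakly decreasing rearrangement. The polynomials
\[
  M_\alpha=\sum_{1\le i_1<\dotsb<i_k\le n}x_{i_1}^{\alpha_1}\dotsb x_{i_k}^{\alpha_k}\qquad(\ell(\alpha)\le n)
\]
form a $\bZ$-basis of the ring $\Qsym_n$. By \emph{terms below $\alpha$} we mean an integer combination of those $M_\gamma$ with $|\gamma|=|\alpha|$ and $\shape(\gamma)$ lexicographically smaller than $\shape(\alpha)$.

\subsection{Quasisymmetric Schur polynomials}
A \emph{composition tableau} for $\alpha$ is an array of positive integers $T(i,k)$, with $1\le i\le\ell(\alpha)$ and $1\le k\le\alpha_i$, subject to three rules. Its rows weakly decrease. Its first column strictly increases. Finally, with missing entries read as $0$, if $i<j$, $k\ge2$ and $0\ne T(j,k)\ge T(i,k)$, then $T(j,k)>T(i,k-1)$. The polynomial $\cS_\alpha$ is the sum of $\prod_{i,k}x_{T(i,k)}$ over all such tableaux with entries at most $n$.

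We quote two facts from Haglund, Luoto, Mason and van Willigenburg \cite[\S5]{HLMW1}: each $\cS_\alpha$ is quasisymmetric, and the Schur polynomial $s_\lambda$ equals $\sum_{\shape(\alpha)=\lambda}\cS_\alpha$. They are used only in the following known lemma (compare \cite[\S6]{HLMW1} and \cite[\S5.1]{LM}).

\begin{lemma}\label{lem: schur}
If $\ell(\alpha)\le n$, then $\cS_\alpha=M_\alpha+(\text{terms below }\alpha)$.
\end{lemma}

\begin{proof}
Each $\cS_\gamma$ is a nonnegative combination of the $M$'s. It involves $M_\gamma$, because $T(i,k)=i$ is a composition tableau. Summing over the rearrangements $\gamma$ of $\alpha$ gives $s_{\shape(\alpha)}$, which is $\sum_\gamma M_\gamma$ plus terms below $\alpha$ \cite[I.6]{Mac}. This leaves no room for any other term.
\end{proof}

\subsection{Multiplication by elementary symmetric polynomials}
For $j\ge1$, form $\alpha^{(j)}$ by subtracting $1$ from every letter of $\alpha$ that is at least $j$ and deleting any zeros. The \emph{$j$-class} of $\alpha$ is the set of rearrangements $\gamma$ of $\alpha$ with $\gamma^{(j)}=\alpha^{(j)}$. Concretely:
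\begin{itemize}
\item for $j\ge2$, one may permute the letters $j-1$ and $j$ among the positions they occupy;
\item for $j=1$, one may move the $1$s anywhere, keeping the other letters in order.
\end{itemize}
For example, the $2$-class of $321$ is $\{321,312\}$, and its $1$-class is $\{321,312,132\}$. The next lemma is the classical straightening relation, written for $\Qsym_n$.

\begin{lemma}\label{lem: relation}
Suppose that $\ell(\alpha)\le n$ and that exactly $r$ letters of $\alpha$ are at least $j$. If $K$ is the $j$-class of $\alpha$, then
\[
  e_r\,M_{\alpha^{(j)}}=\sum_{\gamma\in K}M_\gamma+(\text{terms below }\alpha).
\]
\end{lemma}

\begin{proof}
A term of the product comes from a monomial of $M_{\alpha^{(j)}}$ by choosing $r$ of its $n$ exponents and raising each by $1$. If an unchosen exponent exceeds a chosen one, exchanging their roles increases the shape. So the greatest shape arises exactly when $r$ largest exponents are chosen, with ties broken in any way. That shape is $\shape(\alpha)$, and the raised exponents are then precisely those that end up at least $j$. Hence a monomial of shape $\shape(\alpha)$ occurs at most once. It occurs if and only if its nonzero exponents form a word $\gamma$ with $\gamma^{(j)}=\alpha^{(j)}$.
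\end{proof}

\section{The coinvariant space and its index set}\label{sec: coinvariant}

Let $\cE_n$ be the ideal of $\Qsym_n$ generated by $e_1,\dotsc,e_n$. The quotient $R_n=\Qsym_n/\cE_n$ is the \emph{coinvariant space}. Any $\Sym_n$-basis of $\Qsym_n$ descends to a $\bZ$-basis of $R_n$.

\subsection{Pure and inverting compositions}
For $j\ge2$, a \emph{$j$-inversion} in a word is a letter $j$ lying somewhere to the left of a letter $j-1$. Each $j$-class contains exactly one word with no $j$-inversion, namely its lexicographically least word. A word is \emph{inverting} if it has a $j$-inversion for every $j$ from $2$ up to its largest letter.

The \emph{depth} $d(w)$ of a word $w$ is the largest $k\ge0$ for which
\[
  w=\gamma\,k^{i_k}\dotsb2^{i_2}1^{i_1},
\]
where $i_1,\dotsc,i_k\ge1$ and all letters of $\gamma$ exceed $k$. Such a factorization then exists for every smaller $k$ as well. A word is \emph{pure} if its depth is even. Thus $3213$, $3231$ and $3321$ are inverting words of depths $0$, $1$ and $3$, and only the first is pure. As above, $\PI_n$ is the set of pure and inverting words of length at most $n$. For instance, $\PI_3=\{\varnothing,21,211,121,221,212\}$.

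\subsection{Enumeration}
The following count is due to Bergeron and Reutenauer. The first half of the proof is the usual sorting argument from the theory of $P$-partitions, and the second half is their recursion.

\begin{proposition}[see {\cite[\S6]{GW}}]\label{prop: count}
The set $\PI_n$ has $n!$ elements, and $P_n(q)=\sum_{\beta\in\PI_n}q^{|\beta|}$ satisfies
\begin{equation}\label{eq: count}
  \frac{P_n(q)}{(1-q)(1-q^2)\dotsb(1-q^n)}=\sum_{k=0}^n\Bigl(\frac{q}{1-q}\Bigr)^k .
\end{equation}
\end{proposition}

\begin{proof}
Let $D_n(q)$ count the inverting words of length $n\ge1$ by size. Given any word $\alpha$ of length $n$, list its positions $i_1,\dotsc,i_n$ by increasing letter, breaking ties from left to right. The words with a given list are the solutions of the $n$ inequalities
\[
  \alpha_{i_1}\ge1,\qquad
  \alpha_{i_t}-\alpha_{i_{t-1}}\ge
  \begin{cases}1&\text{if }i_t<i_{t-1},\\0&\text{if }i_t>i_{t-1},\end{cases}
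  \qquad(2\le t\le n).
\]
Such a word is inverting exactly when all $n$ are equalities, so $D_n(1)=n!$. Each unit of slack in the $t$th inequality adds $n+1-t$ to the size. Therefore
\[
  D_n(q)\Big/\prod_{i=1}^n(1-q^i)=\bigl(q/(1-q)\bigr)^n.
\]

An impure inverting word of length $n$ has all of its $1$s at the end. Hence $\alpha\mapsto\alpha^{(1)}$, which lowers the depth of such a word by $1$ and its size by $n$, is a bijection from these words to $\PI_{n-1}$. (The inverse pads with zeros to length $n$ and adds $1$ everywhere.) This gives
\[
  P_n(q)=(1-q^n)P_{n-1}(q)+D_n(q),\qquad P_0(q)=1.
\]
Setting $q=1$ gives $|\PI_n|=n!$. Dividing by $\prod_{i=1}^n(1-q^i)$ gives \eqref{eq: count} by induction.
\end{proof}

\section{Main Theorem}\label{sec: main}

\begin{theorem}\label{thm: main}
The set $\{\cS_\beta:\beta\in\PI_n\}$ is a basis of $\Qsym_n$ as a $\Sym_n$-module. The same holds for any family $\{G_\beta:\beta\in\PI_n\}$ with $G_\beta=M_\beta+(\text{terms below }\beta)$.
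\end{theorem}

By Lemma \ref{lem: relation}, the sum over a $j$-class can be discarded when we look for generators. We must show that the pure and inverting words span what remains, and we do so in dual form.

\subsection{Balanced functions}
Let $W$ be the set of rearrangements of a word, and let $f$ be a function from $W$ to an abelian group. We extend $f$ by zero to all other words and write $f(Z)=\sum_{z\in Z}f(z)$. Call $f$ \emph{$j$-balanced} if $f(K)=0$ for every $j$-class $K$.

Our goal is to show that a nonzero function balanced for every $j$ up to the largest letter is nonzero on some pure and inverting word. For the induction, we allow some of the relations to be absent.

\begin{proposition}\label{prop: key}
Suppose that $f\ne0$ is $j$-balanced for each $j$ in a finite set $J$ of positive integers. Let $c\ge0$ be the largest integer with $\{1,\dotsc,c\}\subseteq J$. Then there is a word $w$ with $f(w)\ne0$ such that $w$ has a $j$-inversion for every $j\in J\setminus\{1\}$ and $\min(d(w),c)$ is even.
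\end{proposition}

The idea is to remove an extremal prefix. The prefixes in case (b) below were suggested by the hook factorization of Gessel \cite{Ges91}; see also D\'esarm\'enien and Wachs \cite{DW}.

\begin{proof}
Every $j\in J$ occurs in the words of $W$, since otherwise the $j$-classes are singletons and $f=0$. In particular, if $W$ consists of the empty word, then $J$ is empty and there is nothing to prove. We proceed by induction on length. Define \emph{blocks} as follows, where $u$ denotes a word and $a$ a letter.
\begin{enumerate}[label=(\alph*)]
\item If the words of $W$ have a letter exceeding $c$, a block is a singleton $\{ua\}$ with $a>c$.
\item If they do not, a block is a set $\{u'a: u'\text{ is a rearrangement of }u\}$.
\end{enumerate}
Call a block $X$ \emph{active} if $f(Xv)\ne0$ for some word $v$, where $Xv$ is the set of concatenations. Active blocks exist: take a word on which $f$ is nonzero, and cut it after a letter exceeding $c$ in case (a), or after its first letter in case (b).

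Among the active blocks of greatest length, let $X$ be the one whose least word $p=ua$ is largest. (Words are compared lexicographically. In case (b), $u$ is weakly increasing.) Then
\[
  g(v)=f(Xv)
\]
defines a nonzero function on the words $v$ with $pv\in W$, which are the rearrangements of a shorter word.

\medskip
\noindent\emph{Step 1: relations.} Let $j\in J$, let $pv\in W$, and let $K$ be the $j$-class of $v$. We claim that
\begin{equation}\label{eq: claim}
  g(K)=0\quad\text{if}\quad
  \begin{cases}
  j=1\text{ and $p$ contains no $1$, or}\\
  j\ge2\text{ and $pv$ has no $j$-inversion.}
  \end{cases}
\end{equation}
Let $Z$ be the union of the $j$-classes that meet $Xv$, so that $f(Z)=0$. It suffices to partition $Z$ into the sets $Xv'$ with $v'\in K$ and some sets $Yv'$ with $Y$ an inactive block.

Let $j=1$. Cut each word of $Z$ just after its $\ell(p)$th letter different from $1$. Among the words with $i$ ones before the cut, the two pieces vary independently. The left pieces are the words of $X$ with $i$ ones inserted anywhere before the last letter. For $i=0$ we obtain the sets $Xv'$ with $v'\in K$. For $i>0$ the left pieces form a union of blocks longer than $X$, and these are inactive.

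Let $j\ge2$. Cut each word of $Z$ after $\ell(p)$ letters. We check that this partitions $Z$ into sets $Yv'$ with $Y$ a block, and that $pv$ is the least word of $Z$.
\begin{enumerate}[label=(\alph*)]
\item Here $Z$ is a single $j$-class, so its least word is $pv$. Since $j\ne c+1$, the letters exceeding $c$ occupy the same positions throughout $Z$. So every left piece ends in such a letter.
\item Here $Z$, like $Xv$, is stable under permuting the first $\ell(u)$ positions, which gives the partition. The least word $z$ of $Z$ therefore weakly increases in these positions, and it has no $j$-inversion. The same is true of $pv$. Once every $j$ is replaced by $j-1$, the words of $Z$ differ only in the order of their first $\ell(u)$ letters, so $z$ and $pv$ become equal. Thus they lie in one $j$-class, and $z=pv$.
\end{enumerate}
It follows that every block $Y\ne X$ in the partition has least word larger than $p$, and so is inactive. Finally, $Xv'\subseteq Z$ exactly when $v'\in K$. This proves \eqref{eq: claim}.

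\medskip
\noindent\emph{Step 2: inversions.} Let $J'$ be the set of elements of $J$ that do not occur in $p$. Applying \eqref{eq: claim} to the least word of each class shows that $g$ is $j$-balanced for all $j\in J'$. From now on, let $v$ be the word that the induction hypothesis provides for $g$ and $J'$.

We claim that every word of $Xv$ has a $j$-inversion for every $j\in J\setminus\{1\}$. If $j\in J'$, then $v$ already has one. If $j$ occurs in $p$ and $j-1$ occurs in $v$, the claim is clear. In the remaining case, $j-1$ does not occur in $v$, so the $j$-class of $v$ is $\{v\}$. As $g(v)\ne0$, \eqref{eq: claim} forces $pv$ to have a $j$-inversion. This settles case (a). In case (b), the inversion does not lie within the weakly increasing word $u$, so it survives any rearrangement of $u$.

\medskip
\noindent\emph{Step 3: depth.} Since $g(v)\neq0$, we may choose $w\in Xv$ with $f(w)\ne0$. Let $b$ be the least letter of $p$. For $J'$, the role of $c$ is played by $\min(c,b-1)$. All letters of $w$ smaller than $b$ lie in $v$, so
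\[
  \min(d(w),c,b-1)=\min(d(v),c,b-1),
\]
and this number is even by the choice of $v$. We are done unless $d(w)\ge b$ and $c\ge b$.

Suppose that both inequalities hold. Then $b-1$ is even, and $w=\gamma\,b^{i_b}\dotsb1^{i_1}$ with all letters of $\gamma$ exceeding $b$. The prefix of $w$ that belongs to $X$ has least letter $b$, so it is $\gamma\,b^i$ for some $i\ge1$. Thus $a=b\le c$, and we are in case (b).

The word $\gamma$ is not empty. Otherwise $X=\{b^i\}$, and either $v$ is empty, making $\{w\}$ a $1$-class with nonzero sum, or appending the first letter of $v$ to $b^i$ gives a longer active block.

The letters of $pv$ exceeding $b$ all lie in the weakly increasing word $u$. So $pv$ has no $(b+2)$-inversion, and Step 2 gives $c\le b+1$. No letter exceeds $c$ in case (b), so every letter of $\gamma$ is $b+1$. Hence $d(w)=c=b+1$, which is even.
\end{proof}

\begin{remark}
Let $f(w)$ be the coefficient of the word $w$ in
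\[
  (23-32)(13-31)-(13-31)(23-32),
\]
where words are multiplied by concatenation. This function is $j$-balanced for $j=1,2,3$. The proof begins in case (b) and selects the block $\{32\}$. It continues in case (a), with $J'=\{1\}$, and selects $\{13\}$. The result is the pure and inverting word $3213$. The classical choice would be the largest word on which $f$ is nonzero. That word is $3231$, which is inverting but not pure.
\end{remark}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: schur}, it is enough to treat a general family $G_\beta$. Let $N$ be the $\Sym_n$-submodule it generates, and suppose that some $M_\alpha$ lies outside $N$. Choose $\alpha$ of least size and, subject to that, of least shape $\lambda$. On the rearrangements of $\lambda$, define the nonzero function
\[
  f(w)=M_w+N\ \in\ \Qsym_n/N .
\]
Let $J=\{1,\dotsc,\lambda_1\}$. For $j\in J$, the word $w^{(j)}$ has smaller size than $w$, so $M_{w^{(j)}}$ and its multiples by symmetric polynomials lie in $N$. All terms below $w$ lie in $N$ too. By Lemma \ref{lem: relation}, $f$ is $j$-balanced.

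Depths here are at most $\lambda_1$, so Proposition \ref{prop: key} gives a pure and inverting rearrangement $\beta$ of $\lambda$ with $M_\beta\notin N$. But $\beta\in\PI_n$, and $M_\beta$ differs from $G_\beta\in N$ by terms below $\beta$. This is a contradiction, so $N=\Qsym_n$.

We now have a graded surjection onto $\Qsym_n$ from the free $\Sym_n$-module with a generator of degree $|\beta|$ for each $\beta\in\PI_n$. The Hilbert series of its source and target are the left and right sides of \eqref{eq: count}. In each degree it is a surjection between free abelian groups of the same finite rank, and hence an isomorphism.
\end{proof}

\section{Corollaries and remarks}\label{sec: corollaries}

\subsection{The Bergeron--Reutenauer conjecture}
Gessel's fundamental polynomial $F_\alpha$ is the sum of the $M_\gamma$ over all refinements $\gamma$ of $\alpha$, where $M_\gamma=0$ if $\ell(\gamma)>n$.

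\begin{corollary}\label{cor: bases}
Let $G$ stand for one of $M$, $\cS$ and $F$. Then $\{G_\beta:\beta\in\PI_n\}$ is a $\Sym_n$-basis of $\Qsym_n$, and its $n!$ elements descend to a basis of $R_n$. The products $s_\lambda G_\beta$, with $\ell(\lambda)\le n$ and $\beta\in\PI_n$, form a linear basis of $\Qsym_n$. These statements hold with coefficients in $\bZ$, in $\bQ$, or in any commutative ring.
\end{corollary}

\begin{proof}
Splitting a part lowers the shape, so Theorem \ref{thm: main} applies to $F$ as well as to $M$ and $\cS$. The $s_\lambda$ with $\ell(\lambda)\le n$ form a $\bZ$-basis of $\Sym_n$, and the statements over $\bZ$ follow. Both $\Sym_n$ and $\Qsym_n$ are compatible with extension of scalars, by their monomial bases, and extension of scalars preserves bases.
\end{proof}

\subsection{Failure of triangularity}\label{sec: triangularity}
One might hope to replace Proposition \ref{prop: key} by a comparison of leading terms. Take $n=3$ and degree $6$. The only shape below $321$ is $222$, and $s_{222}=\cS_{222}=M_{222}$. Modulo this polynomial, direct multiplication and Lemma \ref{lem: schur} give
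\begin{align*}
  s_{111}\,\cS_{21}&\equiv\cS_{321}+\cS_{312}+\cS_{132}, &
  s_{11}\,\cS_{211}&\equiv\cS_{321}+\cS_{312},\\
  s_{11}\,\cS_{121}&\equiv\cS_{231}+\cS_{132}, &
  s_{1}\,\cS_{221}&\equiv\cS_{321}+\cS_{231}.
\end{align*}
The same congruences hold with $M$ in place of $\cS$. Fix any total order on compositions. The least of $321$, $312$, $231$, $132$ indexes the leading term of none of these products. So these four products and $s_{222}\,\cS_\varnothing$ have at most four distinct leading terms among them.

In particular, the proof in \cite[\S4.2]{LM} has a gap. It orders compositions of equal shape lexicographically from the right, and it assigns to $s_{111}\cS_{21}$ the leading term $\cS_{321}$. In that order, both $s_{111}\cS_{21}$ and $s_{11}\cS_{121}$ have leading term $\cS_{132}$. The basis theorems stated in \cite{LM} are nevertheless true, by Corollary \ref{cor: bases}. In this example, the difference of the two congruences in the first line isolates $\cS_{132}$, after which $\cS_{231}$, $\cS_{321}$ and $\cS_{312}$ are obtained in turn.

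\end{document}
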